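# Posted Prices under Unknown Correlation: A Majorization Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows each bidder's value distribution but not how the values are correlated, and she ranks mechanisms by worst-case expected revenue. Sequential posted prices were known to secure a fraction $1/4.78$ of the optimal guarantee. We show that the exact worst-case fraction is $1-1/e$, both for identical marginals and in large markets with arbitrary asymmetries. Without either assumption, posted prices secure one half, even under a matroid constraint. The results follow from a linear program over random prices with a majorization constraint, whose value is asymptotically the optimal guarantee.

## 1 Introduction

Sellers can often estimate the demand of an individual bidder, but they rarely have enough data to estimate a joint distribution of values. The correlation-robust framework of Carroll (2017) responds by evaluating a mechanism at the least favorable joint distribution consistent with the known marginals.

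Optimal auctions in this framework are known only in special cases, which makes the performance of simple mechanisms a central question. A leading candidate is the *sequential posted-price mechanism* (SPM), which makes each bidder at most one take-it-or-leave-it offer. Bei, Gravin, Lu and Tang (2019) proved that an SPM always secures a fraction $1/(2\ln 4+2)\approx 0.209$ of the optimal guarantee. To our knowledge, this bound has not been improved.

How much does the seller really lose by posting prices? We show that when bidders share a marginal distribution, an SPM secures a fraction $1-1/e\approx0.632$, and that no larger constant is possible. The same constant is exact in large markets with any number of different marginals. For arbitrary marginals we prove the fraction $1/2$, and this extends to every matroid. We do not determine the exact constant for arbitrary marginals and one object; our results place it in $[1/2,\,1-1/e]$.

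The constant comes from two scarce resources. First, a bidder can win with probability at most one, and collecting a dollar at price $p$ uses $1/p$ units of that probability. Second, when all values equal $s$, at most $s$ dollars can be collected. A well-designed auction nearly exhausts both resources. In the hardest case, an SPM can do no better than a ladder of prices with ratio $e$, in which each rung $p$ adds only $p-p/e$ to the rung below.

We formalize this by replacing a mechanism with one price distribution per bidder, subject to a weak majorization constraint. The dual of the resulting program yields a joint distribution under which no mechanism earns more than the program's value. We then round the program to posted prices. Finally, we show that an auction that pools the highest bidders attains the program's value in large markets, which proves tightness.

The closest work is Bei et al. (2019), who also study the lookahead auction of Ronen (2001). They show that SPMs are asymptotically optimal when a common marginal is held fixed and the number of bidders grows; He and Li (2022) show the same for the second-price auction. Our bounds are uniform in the marginal, and they show that this convergence is not. He and Li (2022) and Zhang (2021) solve, under regularity conditions, for the best *standard* mechanism, in which only a highest bidder can win. Zhang (2021) also establishes optimality among all mechanisms for two bidders under further conditions. Example 1 shows that standard mechanisms can lose a fraction $1/e$.

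Several of our tools are familiar. Reduced forms go back to Border (1991), and Kleiner, Moldovanu and Strack (2021) develop linear optimization under majorization constraints. With independent values, Chawla et al. (2010), Yan (2011) and Alaei (2014) round ex-ante relaxations to posted prices. Equal-revenue distributions are a standard way to bound revenue (Goldberg et al., 2006). We also use systematic sampling (Madow, 1949), shifted partitions (Hochbaum and Maass, 1985), and threshold-plus-surplus accounting from prophet inequalities (Kleinberg and Weinberg, 2012).

Section 2 states and transforms the problem. Section 3 derives the sharp results for one object, Section 4 treats matroids, and Section 5 concludes. Proofs are in the appendices.

## 2 The seller's problem

A seller has one object and faces $n$ risk-neutral bidders. Bidder $i$ has a private value $v_i\ge0$ with finite mean and known survival function $S_i(t)=\Pr(v_i\ge t)$. We impose no regularity condition. Let $\Pi$ be the set of joint distributions with these marginals, and write
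$$c:=1-1/e .$$

A **mechanism** consists of measurable winning probabilities $x_i(v)\geq 0$, with $\sum_i x_i(v)\le1$, and expected payments $t_i(v)$, defined for $v\in\mathbb R_+^n$. We require dominant-strategy incentive compatibility and $v_ix_i(v)\ge t_i(v)$ at every profile. Its **guarantee** is $\inf_{\pi\in\Pi}\mathbb E_\pi\sum_i t_i(v)$. Let $\mathrm{OPT}$ be the supremum of the guarantees of all mechanisms, including randomized ones.

The following is Myerson's (1981) payment formula, written in terms of thresholds.

**Lemma 1.** *In every mechanism, $x_i$ is nondecreasing in $v_i$, and*
$$t_i(v)\le\int_0^{x_i(v)}\tau_i(z,v_{-i})\,dz,\qquad \tau_i(z,v_{-i}):=\inf\{s:x_i(s,v_{-i})>z\}.$$
*Conversely, every such monotone allocation rule, with payments given by equality, is a mechanism.*

An **offer** $a$ consists of a bidder $i(a)$ and a price $p_a>0$. It is accepted with probability $q_a:=S_{i(a)}(p_a)$. An SPM makes at most one offer to each bidder and stops at the first acceptance. Let $W$ be the supremum of the guarantees of SPMs. For a finite set $A$ of offers, define
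$$G(A):=\int_0^\infty\max\{q_a:a\in A,\ p_a\ge s\}\,ds,$$
with $\max\varnothing=0$. This is the area of the union of the rectangles $[0,p_a]\times[0,q_a]$. The next observation also underlies the analysis of Bei et al. (2019).

**Lemma 2.** *If $A$ contains at most one offer per bidder, making these offers in decreasing order of price guarantees $G(A)$. Moreover, $W$ is the supremum of $G(A)$ over such sets.*

### 2.1 Transforming the problem: Plans

**Definition 1.** A **plan** is a finite set $\mathcal A$ of offers with weights $h_a\ge0$ such that
$$\sum_{a:\,i(a)=i}h_a\le1\quad\text{for every bidder }i,\tag{1}$$
$$\sum_{a:\,p_a\le s}h_ap_a\le s\quad\text{for every }s>0.\tag{2}$$
Its **value** is $\sum_a h_ap_aq_a$. Let $U$ be the supremum of the values of plans.

Condition (1) says that each bidder faces a random price. Condition (2) is the weak majorization constraint. It holds exactly when there are disjoint sets $L_a\subseteq(0,p_a]$ of length $h_ap_a$: list the offers by increasing price and use consecutive intervals. Thus each dollar level is billed to at most one offer, whose price is at least that level.

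**Proposition 1.** *For every $\varepsilon>0$, there is $\pi\in\Pi$ under which no mechanism earns more than $U+\varepsilon$. In particular, $W\le\mathrm{OPT}\le U$.*

Under this distribution, a common shock determines a base value for every bidder. When the shock is unfavorable, bidders also receive independent equal-revenue draws. The seller can extract the largest base value. Beyond that, bidder $i$ yields at most the Lagrange multiplier of her constraint (1). The bound holds even for a seller who knows $\pi$.

## 3 Selling one object

### 3.1 Guarantees of posted prices

**Theorem 1.** *If all bidders have the same marginal, then $W\ge cU\ge c\cdot\mathrm{OPT}$.*

With identical marginals, any offer can be made to any bidder. We list a plan's offers by price and select one per unit of weight. Condition (2) forces cumulative billings to grow by a factor of at least $e$ per unit of weight. The last unit therefore accounts for a fraction at least $c$ of the total.

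With different marginals, a higher price need not be accepted less often, and this argument fails. The next result replaces it.

**Proposition 2.** *For every plan, there is a random set $A\subseteq\mathcal A$ such that $\Pr(a\in A)\le h_a$ for all $a$ and*
$$\mathbb E\,G(A)\ge c\sum_a h_ap_aq_a .$$

The set $A$ contains at most one offer per bidder on average, but it may contain several in a given realization. This matters little when bidders have substitutes. Call a market **$m$-thick** if each marginal that occurs is shared by at least $m$ bidders. The number of different marginals is unrestricted.

**Theorem 2.** *In every $m$-thick market, $W\ge c\,(1-8m^{-1/4})\,U$.*

### 3.2 Implementation: Shortlist auctions

To show that $c$ cannot be improved, we need mechanisms that nearly attain $U$. Rank bids as $v_{(1)}\ge v_{(2)}\ge\cdots$, breaking ties by index.

**Definition 2.** Fix a plan and an integer $K<n$. The **shortlist auction** has the following rules.

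- Bidder $i$ is assigned a random reserve $R_i$. It equals $p_a$ with probability $h_a$ for each of her offers $a$, and is infinite otherwise.
- If the top-ranked bidder $i$ satisfies $v_{(2)}<R_i\le v_{(1)}$, she wins outright.
- Otherwise, each of the $K$ top-ranked bidders wins with probability $1/K$.
- Payments are given by Lemma 1.

The reserves extract revenue from a bidder who is far ahead. The shortlist allows the seller to sell when a reserve is missed, while reducing the outright winner's payment only slightly.

**Theorem 3.** *In every $m$-thick market, $\mathrm{OPT}\ge(1-4/\sqrt m)\,U$. For $m\geq16$, this guarantee is approached by randomizing between a shortlist auction and a second-price auction.*

Together with Proposition 1, this identifies the optimal guarantee in large markets, uniformly over all marginals.

**Example 1.** Let $n\ge 2$, and suppose every bidder has $S(t)=\min\{1,1/t\}$ for $t\le e^n$ and $S(t)=0$ above. The market is $n$-thick. Appendix B.5 shows that $U\ge n$, so
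$$\mathrm{OPT}\ge n-4\sqrt n .$$

Now consider an SPM. We may take its prices to satisfy $1\le p_1\le\dots\le p_k\le e^n$, with $k\le n$. The gaps $g_j=\ln(p_j/p_{j-1})$ sum to at most $n$. Padding with zero gaps and using concavity gives
$$G(A)=1+\sum_{j=2}^k\left(1-e^{-g_j}\right)\le1+cn .$$
Hence $W\le1+cn$. Appendix B.5 shows that every standard mechanism also guarantees at most $1+cn$. ◊

Theorems 1 and 2 and the example give our main conclusion.

**Corollary 1.** *The infimum of $W/\mathrm{OPT}$ over markets with identical marginals is exactly $1-1/e$. Its infimum over all $m$-thick markets converges to $1-1/e$ as $m\to\infty$.*

## 4 The general problem

We now drop both symmetry and thickness. We also let the feasible sets of winners be the independent sets of a matroid with rank function $\mathrm{rk}$. This covers one object, $k$ identical units, and quotas on groups of bidders. Winning probabilities must lie in
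$$\mathcal X=\Big\{x\ge0:\ \sum_{i\in T}x_i\le \mathrm{rk}(T)\text{ for all }T\Big\}.$$
An SPM now skips any bidder who cannot feasibly be added to the current winners. If offers are made in decreasing order of price, it guarantees at least
$$G(A):=\int_0^\infty\!\!\int_0^1\mathrm{rk}\{i(a):a\in A,\ p_a\ge s,\ q_a\ge q\}\,dq\,ds.\tag{3}$$

A plan now assigns each offer a step function $y_a\ge0$, vanishing above $p_a$, that records its share of each dollar level. We set $h_a=p_a^{-1}\int y_a$, impose (1), and replace (2) by
$$\Big(\sum_{a:\,i(a)=i}y_a(s)\Big)_{i}\in\mathcal X\quad\text{for every }s>0.\tag{4}$$
The value of a plan and $U$ are defined as before. For one object, taking $y_a=\mathbf 1_{L_a}$ shows that the two definitions agree. Appendix A proves (3) and Proposition 1 in this generality.

**Theorem 4.**

1. *For every matroid and all marginals, $W\ge U/2\ge\mathrm{OPT}/2$.*
2. *For $k$ identical units and identical marginals, $W\ge cU\ge c\cdot\mathrm{OPT}$.*

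For part 1, the seller draws each bidder's offer independently from a plan. A dollar billed by the plan is lost only if offers at weakly higher prices block it. By (4), the blocked dollars are worth no more than the revenue from the blocking offers.

## 5 Conclusion

We have determined the worst-case performance of posted prices under unknown correlation for identical marginals and for large markets: in both cases it is $1-1/e$. For all marginals and all matroids, posted prices secure half of the optimal guarantee.

The exact constant in thin asymmetric markets remains open. By Proposition 2, the only obstacle to rounding a plan for one object at rate $1-1/e$ is that a bidder may be needed for two offers at once.

## Appendix A Proofs for Section 2

We work with a general matroid. For $w\in\mathbb R_+^n$, let $M(w):=\max_{x\in\mathcal X}\sum_iw_ix_i$. By the greedy algorithm, this is the largest weight of an independent set, and
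$$M(w)=\int_0^\infty\mathrm{rk}\{i:w_i>q\}\,dq .$$
The function $M$ is monotone and subadditive, and $M(w)\le\sum_iw_i$.

### A.1 Proof of Lemma 2 and formula (3)

Make the offers in decreasing order of price. The number of winners who pay at least $s$ equals the rank of the set of bidders whose price is at least $s$ and whose value is at least their price.

Among the offers priced at least $s$, fix an independent set $I$ that maximizes $\sum_{a\in I}q_a$. The rank above is at least the number of willing bidders in $I$. That number has expectation $\sum_{a\in I}q_a$ under every $\pi\in\Pi$. Integrating over $s$ gives (3).

For the converse with one object, generate all values from a single uniform variable $Q$, so that an offer $a$ is acceptable almost surely exactly when $Q<q_a$. In any order, revenue is at most $\max\{p_a:q_a>Q\}$, whose expectation is $G(A)$. This distribution does not depend on $A$, so randomizing over SPMs does not help. ∎

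### A.2 Proof of Proposition 1

For $r\in\mathbb R_+^n$, define
$$\sigma_i(s;r):=\sup_{t\ge s}\Big(S_i(t)-\frac{r_i}{t}\Big)^+,\qquad D(r):=\sum_ir_i+\int_0^\infty M(\sigma(s;r))\,ds .$$
We show that $\inf_rD(r)\le U$, and that for each $r$ some $\pi\in\Pi$ limits revenue to $D(r)$.

**Step 1: Duality.** Fix a finite grid $\mathcal P=\{\delta,\delta(1+\eta),\dots,\bar p\}$ with ratio $1+\eta$. Consider plans with prices in $\mathcal P$ whose step functions jump only at grid points. Maximizing value over them is a finite linear program.

Attach multipliers $r_i$ to (1). The Lagrangian is
$$\sum_ir_i+\int\sum_ay_a(s)\Big(q_a-\frac{r_{i(a)}}{p_a}\Big)ds,$$
and it can be maximized level by level subject to (4). By linear programming duality, some $r\ge0$ satisfies
$$\sum_ir_i+\int_0^\infty M(\sigma^{\mathcal P}(s))\,ds\le U,\qquad \sigma_i^{\mathcal P}(s):=\max_{p\in\mathcal P,\ p\ge s}\Big(S_i(p)-\frac{r_i}p\Big)^+ .$$

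Put $r'=(1+\eta)r$. If $t\in[\delta,\bar p]$ and $p$ is the largest grid point not exceeding $t$, then $t\le(1+\eta)p$ and $S_i(t)-r_i'/t\le S_i(p)-r_i/p$. Consequently,
$$\sigma_i(s;r')\le\sigma_i^{\mathcal P}\Big(\frac s{1+\eta}\Big)+\mathbf 1\{s<\delta\}+S_i(\max\{s,\bar p\}).$$
Integrating yields
$$D(r')\le(1+\eta)U+n\delta+\sum_i\mathbb E\big[v_i\mathbf 1\{v_i\ge\bar p\}\big].$$
Let $\eta,\delta\to0$ and $\bar p\to\infty$. Since means are finite, $\inf_rD(r)\le U$.

**Step 2: The joint distribution.** Fix $r$ and write $\sigma_i(s)=\sigma_i(s;r)$. This function is nonincreasing and tends to zero. Let $Q,Z_1,\dots,Z_n$ be independent and uniform on $(0,1)$, and set
$$\theta_i:=\sup\{t>0:\sigma_i(t)>Q\},$$
with $\sup\varnothing=0$. Then $Q<\sigma_i(t)$ implies $\theta_i\ge t$, and $\theta_i>t$ implies $Q<\sigma_i(t)$.

If $r_i>0$, let
$$\alpha_i:=\sup\{t:\sigma_i(t)+r_i/t\ge1\}\in(0,\infty),\qquad \nu_i:=r_i/\alpha_i .$$
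By monotonicity, $\sigma_i(t)\ge1-\nu_i$ for $t<\alpha_i$, and $\sigma_i(t)\le1-\nu_i$ for $t>\alpha_i$. In particular, $\nu_i\le1$. If $r_i=0$, set $\alpha_i=\nu_i=0$. Define
$$w_i:=\begin{cases}\theta_i,&Q\le1-\nu_i,\\ \max\{\theta_i,\ \alpha_i/Z_i\},&Q>1-\nu_i.\end{cases}$$

For $t<\alpha_i$, we have $\Pr(w_i\ge t)=1$. For $t>\alpha_i$, the events $Q<\sigma_i(t)$ and $Q>1-\nu_i$ are disjoint, so
$$\Pr(w_i\ge t)\ge\sigma_i(t)+\nu_i\alpha_i/t=\sigma_i(t)+r_i/t\ge S_i(t).$$
Left-continuity covers $t=\alpha_i$. Thus $w_i$ stochastically dominates bidder $i$'s marginal.

Using the quantile coupling, with fresh independent randomness for each bidder, choose $v_i\le w_i$ with exactly that marginal. The law of $v$ belongs to $\Pi$, and the $v_i$ are independent given $Q$. Moreover,
$$t\,\Pr(v_i\ge t\mid Q)\le\alpha_i\mathbf 1\{Q>1-\nu_i\}\quad\text{for all }t>\theta_i.\tag{5}$$

**Step 3: Revenue.** Consider any mechanism. For $z<x_i(v)$, the threshold $\tau_i=\tau_i(z,v_{-i})$ is at most $v_i$. Lemma 1 therefore gives
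$$t_i(v)\le\theta_ix_i(v)+\int_0^1\tau_i\,\mathbf 1\{\theta_i<\tau_i\le v_i\}\,dz .$$
Condition on $Q$ and $v_{-i}$, which fixes $\theta_i$ and $\tau_i$. By conditional independence and (5), the integral has overall expectation at most $\alpha_i\nu_i=r_i$. Finally,
$$\mathbb E\sum_i\theta_ix_i(v)\le\mathbb E\int_0^\infty\mathrm{rk}\{i:\theta_i>s\}\,ds\le\int_0^\infty M(\sigma(s))\,ds .$$
Expected revenue is thus at most $D(r)$. ∎

## Appendix B Proofs for Section 3

### B.1 Proof of Theorem 1

We prove the result for $k$ identical units. Fix a plan. By (4),
$$\sum_{a:\,p_a\le s}h_ap_a\le ks\quad\text{for all }s.$$
List the offers by increasing price, and give them consecutive intervals of lengths $h_a$ in $[0,T)$, where $T=\sum_ah_a\le n$. Let $P(t)$ be the price at position $t$, with $P(t)=0$ for $t<0$. Let $\Lambda(t):=\int_{-\infty}^tP$.

The displayed constraint gives $\Lambda(t)\le kP(t)$ on $[0,T)$. Hence $e^{-t/k}\Lambda(t)$ is nondecreasing, and
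$$\Lambda(t-k)\le\Lambda(t)/e\quad\text{for }t\le T.\tag{6}$$

Draw $u$ uniformly from $[0,1)$, and select the prices at positions $u,u+1,\dots$ below $T$. There are at most $n$ of them. Offer them to distinct bidders, and call the resulting set $A$.

Since the marginals coincide, the offers with $q_a\ge q$ occupy an initial segment $[0,T_q)$. The $k$ highest selected prices in this segment are those with positions in $[T_q-k,T_q)$. Their expected sum is $\Lambda(T_q)-\Lambda(T_q-k)$. By (3) and (6),
$$\mathbb E\,G(A)\ge c\int_0^1\Lambda(T_q)\,dq=c\sum_ah_ap_aq_a .$$
Some realization attains this bound. Taking the supremum over plans completes the proof. ∎

### B.2 Proof of Proposition 2

Maximizing $\mathbb E\,G(A)$ subject to $\Pr(a\in A)\le h_a$ is a finite linear program. By duality, it suffices to show that every $\rho\in\mathbb R_+^{\mathcal A}$ satisfies
$$\sum_ah_a\rho_a+V(0)\ge c\sum_ah_ap_aq_a,\tag{7}$$
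where
$$V(b):=\max_{A\subseteq\mathcal A}\Big\{\int_b^\infty\max\{q_a:a\in A,\ p_a\ge s\}\,ds-\sum_{a\in A}\rho_a\Big\}.$$

Each integrand is nonincreasing in $s$ and lies in $[0,1]$. Hence $V$ is convex, nonincreasing and Lipschitz, and it vanishes for large $b$. Define
$$\psi(s):=\frac{V(s/e)-V(s)}s=\int_{1/e}^1-V'(us)\,du .$$
The function $\psi$ is nonnegative, and it is nonincreasing because $V$ is convex. Furthermore,
$$\int_0^\infty\psi(s)\,ds=\int_{1/e}^1\frac{V(0)}u\,du=V(0).$$

Take a set that attains $V(p_a)$ and add the offer $a$. The new set has area at least $cp_aq_a$ between levels $p_a/e$ and $p_a$. Therefore $V(p_a/e)\ge V(p_a)+cp_aq_a-\rho_a$, that is,
$$p_a\psi(p_a)\ge cp_aq_a-\rho_a .$$
Using the disjoint sets $L_a\subseteq(0,p_a]$ of length $h_ap_a$, we obtain
$$\sum_ah_a(cp_aq_a-\rho_a)\le\sum_ah_ap_a\psi(p_a)\le\sum_a\int_{L_a}\psi(s)\,ds\le V(0).$$
This is (7). ∎

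### B.3 Proof of Theorem 2

We may assume $8m^{-1/4}<1$. Fix a plan, and let $A$ be the random set from Proposition 2. Group the bidders by marginal. A group $g$ has $m_g\ge m$ members, and $A$ contains at most $m_g$ offers to it in expectation. Put $B=\lceil m^{1/4}\rceil$.

**Step 1: Rounding prices.** Round each price down to the grid $\{e^{j/B}:j\in\mathbb Z\}$. Keep the label $q_a$, which is now a lower bound on the acceptance probability, and compute areas using these labels. At each grid price, retain only one offer with the largest label. The resulting set $A'$ satisfies $G(A')\ge e^{-1/B}G(A)$.

**Step 2: Independent blocks.** Draw $z$ uniformly from $[0,B)$, and cut the price axis at the points $e^{z+jB}$, $j\in\mathbb Z$. Each block contains $B^2$ grid prices.

Assign each level $s$ to the offer in $A'$ with the largest label among those priced at least $s$, breaking ties toward the highest price. The levels assigned to $a$ form an interval with endpoints $b_a\le p_a$, and $G(A')=\sum_aq_a(p_a-b_a)$. Define the *credit* of $a$ as $q_a$ times the length of the part of this interval that lies in the same block as $p_a$.

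A cut separates $s$ from $p_a$ with probability at most $\ln(p_a/s)/B$. Also, $\int_b^p\ln(p/s)\,ds\le p-b$. Expected total credit is therefore at least $(1-1/B)\,\mathbb E\,G(A')$.

Now draw an independent copy of $A'$ for each block, and keep from it the offers priced in that block, together with their credits. Given $z$, this changes neither expected total credit nor the expected number of offers to any group. The credited intervals are disjoint, so every subset of the kept offers has area at least its total credit.

**Step 3: Removing excess offers.** Let $N_g$ be the number of kept offers to group $g$. If $N_g>m_g$, retain a uniformly random subset of $m_g$ of them. Assign the retained offers to distinct members of the group.

Condition on $z$ and on the contents of one block. The number $N'$ of offers to $g$ from other blocks is a sum of independent variables in $[0,B^2]$. Its mean is at most $m_g$, so its variance is at most $B^2m_g$. Hence an offer to $g$ in the given block is discarded with probability at most
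$$\frac{\mathbb E(B^2+N'-m_g)^+}{m_g}\le\frac{B^2}m+\frac B{\sqrt m}.$$

The three steps lose a fraction at most
$$\frac2B+\frac{B^2}m+\frac B{\sqrt m}\le8m^{-1/4}.$$
The final set has at most one offer per bidder. Lemma 2 and Proposition 2 now give the result. ∎

### B.4 Proof of Theorem 3

The bound is trivial for $m\le16$, so let $m\geq16$. Put $K=\lceil\sqrt m\rceil$ and $\kappa=K/m$. Fix a plan, and average it over permutations of bidders with the same marginal. This preserves (1), (2) and the value. Define
$$\lambda_i(s):=\sum_{a:\,i(a)=i,\ p_a\le s}h_ap_a .$$
By (2) and symmetry,
$$\sum_i\lambda_i(s)\le s,\qquad\lambda_i(s)\le s/m.\tag{8}$$
Under every $\pi\in\Pi$, the expectation of $\sum_i\lambda_i(v_i)$ is the plan's value. It therefore suffices to bound revenue at each profile by a multiple of this sum.

**Step 1: Monotonicity.** Fix the reserves and the bids of everyone except $j$. While $j$ is not ranked first, she wins with probability $1/K$ if she is shortlisted and the leader does not win outright. Otherwise she wins with probability zero. Both conditions remain true as she raises her bid within this range. Once she is ranked first, her probability is $1/K$, rising to one at $R_j$ if $R_j$ exceeds all other bids. By Lemma 1, the shortlist auction is a mechanism.

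**Step 2: Revenue at a profile.** Let $i$ be the top-ranked bidder, and put
$$\Delta:=\lambda_i(v_{(1)})-\lambda_i(v_{(2)}),\qquad\omega:=\Pr\big(v_{(2)}<R_i\le v_{(1)}\big).$$

A shortlisted bidder would lose with any bid below $v_{(K+1)}$, so the lottery yields revenue at least $v_{(K+1)}$. An outright winner would win with probability at most $1/K$ with any bid below $R_i$, so she pays at least $(1-1/K)R_i$. Averaging over reserves, revenue is at least
$$(1-\omega)v_{(K+1)}+(1-1/K)\Delta .$$

Split the offers counted in $\omega$ according to whether their price exceeds $Kv_{(2)}$. By (8),
$$\omega\,v_{(2)}\le\lambda_i(Kv_{(2)})+\Delta/K\le\kappa v_{(2)}+\Delta/K .$$
Since $v_{(K+1)}\le v_{(2)}$, it follows that $\omega\,v_{(K+1)}\le\kappa v_{(K+1)}+\Delta/K$. Both $\kappa$ and $2/K$ are at most $2/\sqrt m$. The shortlist auction therefore earns at least
$$(1-2/\sqrt m)\,\big(v_{(K+1)}+\Delta\big).$$

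**Step 3: Mixing.** By (8), the bidders outside the shortlist contribute at most $v_{(K+1)}$ to $\sum_j\lambda_j(v_j)$. Apart from $\Delta$, each shortlisted bidder contributes at most $v_{(2)}/m$. Thus
$$\sum_j\lambda_j(v_j)\le v_{(K+1)}+\Delta+\kappa v_{(2)} .$$
Run the shortlist auction with probability $1/(1+\kappa)$, and the second-price auction otherwise. Since $\kappa\le1.25/\sqrt m$, revenue is at least
$$\frac{1-2/\sqrt m}{1+\kappa}\sum_j\lambda_j(v_j)\ge\Big(1-\frac4{\sqrt m}\Big)\sum_j\lambda_j(v_j).$$
Taking expectations and then the supremum over plans completes the proof. ∎

### B.5 Details for Example 1

Given $r\ge0$, let bidder $i$ have the smallest multiplier. Then $\sigma_i(s;r)\ge(1-r_i)^+/s$ on $[1,e^n]$, so
$$D(r)\ge nr_i+n(1-r_i)^+\ge n .$$
Step 1 of Appendix A.2 gives $U\ge n$.

For standard mechanisms, we use a distribution with one high bidder and all others tied, as in Zhang (2021). Draw $\theta\in[1,e^n]$ with $\Pr(\theta\ge t)=t^{-n/(n-1)}$ on that interval. A uniformly chosen bidder has value $\min\{e^n,\theta/Z\}$, where $Z$ is independent and uniform on $(0,1)$. Everyone else has value $\theta$. For $t\in[1,e^n]$,
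$$\Pr(v_i\ge t)=t^{-n/(n-1)}+\frac{\mathbb E[\theta\,\mathbf 1\{\theta<t\}]}{nt}=\frac1t,$$
so the marginals are correct.

If $\theta<e^n$, only the chosen bidder can win, and by Lemma 1 her expected payment is at most $\theta$. If $\theta=e^n$, revenue is again at most $\theta$. Expected revenue is therefore at most
$$\mathbb E\,\theta=1+(n-1)\big(1-e^{-n/(n-1)}\big)\le1+cn .$$
∎

## Appendix C Proofs for Section 4

Part 2 of Theorem 4 was proved in Appendix B.1. For part 1, fix a plan. Independently across bidders, give bidder $i$ her offer $a$ with probability $h_a$, and no offer with the remaining probability. Let $A$ be the resulting set.

Fix $q\in(0,1]$, and call an offer *active* if $q_a\ge q$. Let $T_s$ be the set of bidders who drew an active offer priced at least $s$, and put
$$X_q:=\int_0^\infty\mathrm{rk}(T_s)\,ds .$$
Then $X_q$ is the total price of the independent set chosen greedily from the drawn active offers, in decreasing order of price.

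The greedy set includes a drawn active offer $a$ whenever $i(a)\notin\operatorname{span}(T_{p_a}\setminus\{i(a)\})$. This event is independent of bidder $i(a)$'s own draw. For $s\le p_a$, it is implied by $i(a)\notin\operatorname{span}(T_s)$. Since $h_ap_a=\int y_a$ and $y_a$ vanishes above $p_a$,
$$\mathbb E X_q\ge\sum_{a\text{ active}}\int_0^\infty y_a(s)\,\Pr\big(i(a)\notin\operatorname{span}(T_s)\big)\,ds .$$

By (4), in every realization and for every $s$,
$$\sum_ay_a(s)\,\mathbf 1\{i(a)\in\operatorname{span}(T_s)\}\le\mathrm{rk}(T_s).$$
Combining the two inequalities gives
$$\mathbb EX_q\ge\sum_{a\text{ active}}h_ap_a-\mathbb EX_q .$$
Integrating over $q$ and using (3), we obtain $2\,\mathbb E\,G(A)\ge\sum_ah_ap_aq_a$. Hence $W\ge U/2$, and Proposition 1 gives $U\ge\mathrm{OPT}$. ∎
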